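\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Nonzero Multiplicities in the Cocharacters of Matrices]
{Nonzero Multiplicities in the Cocharacter Sequence of $n\times n$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cocharacter sequence of the algebra of $n\times n$ matrices over a field of
characteristic 0 involves only Young diagrams with at most $n^2$ rows. Its
multiplicities are completely known only for $n\leq 2$. We determine, for every $n$,
which of them are different from zero. A diagram with $a$ rows and $b$ boxes
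outside the first column occurs if and only if $a\leq k(2n-k)$, where
$k=\min\{n,b+1\}$. In particular, all diagrams with at most $n^2$ rows occur in
degree $m\geq n^2+n-1$, and this bound is exact. The proofs use highest weight
vectors of the general linear group and a positivity property of alternating
traces evaluated on the matrix units of a self-conjugate diagram.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ of characteristic 0 and an integer $n\geq 2$. The symmetric group
$S_m$ permutes the variables of the multilinear polynomials of degree $m$ in the free
associative algebra. Let $P_m$ be the $S_m$-module of these polynomials modulo the
identities of the matrix algebra $M_n=M_n(K)$. Its character
\[
\chi_m(M_n)=\sum_{\lambda\vdash m}m_\lambda\chi_\lambda
\]
is the $m$-th cocharacter of $M_n$. By results of Berele \cite{B1} and Drensky
\cite{D1}, $m_\lambda$ is also the multiplicity of the irreducible $GL_d$-module
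$W_d(\lambda)$ in the algebra $R_{nd}$ generated by $d$ generic $n\times n$ matrices,
as soon as $\lambda$ has at most $d$ rows. The equality $m_\lambda=0$ means that every
multilinear polynomial of symmetry type $\lambda$ is an identity of $M_n$. We refer to
\cite{DF} for the general theory.

The multiplicities were computed for $n=2$ by Formanek \cite{F1} and Drensky
\cite{D2}, see also Procesi \cite{P}. For $n=3$ they are known for special families
of diagrams, see e.g. \cite{DGV, B2}, and the question which of them vanish was
studied by Benanti \cite{Be}. For general $n$ the same question has had only partial
answers. The Amitsur-Levitzki theorem \cite{AL} says that a single column occurs if
and only if its length is less than $2n$. Regev \cite{R} showed that $n^2$ is the
maximal number of rows of a diagram which occurs. Formanek \cite{F1} proved that
$m_\lambda$ agrees with the multiplicity in the mixed trace algebra when
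$\lambda_{n^2}\geq 2$. He also proved \cite{F2} the conjecture of Regev that a certain
polynomial alternating in two sets of $n^2$ variables is not an identity. More
recently, Huber and Procesi \cite{HP} classified the alternating tensor products of
standard polynomials which vanish on $M_n$. For recent work on the support of the
cocharacters of other algebras see Hristova \cite{H}.

The aim of this paper is to decide, for all $n$ and all $\lambda$, whether $m_\lambda$
is zero. As far as we know, this has not been done before for any $n\geq 4$. The
answer depends on two numbers only. If $\lambda$ has $a$ rows and $b$ boxes outside
the first column, then
\[
m_\lambda\neq 0\quad\text{if and only if}\quad a\leq k(2n-k),\quad
\text{where } k=\min\{n,b+1\}.
\]
For $b=0$ this is the Amitsur-Levitzki theorem. It follows that among the diagrams
with at most $n^2$ rows only finitely many are missing. Their number is
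\[
\sum_{b=0}^{n-2}(n-1-b)^2p(b),
\]
where $p(b)$ is the number of partitions of $b$. For $n=2,3,4,5$ this gives
$1,5,15,36$.

The necessity of the condition follows quickly from \cite{HP}, and the main work is
to prove sufficiency. If traces are allowed, almost every column of length $a\leq n^2$
is realized by an exterior product of traces of standard polynomials. We remove the
traces by inserting these standard polynomials between the letters which belong to the
other columns. The result is a highest weight vector, and we have to show that it does
not vanish. For this we evaluate the column on the matrix units of a self-conjugate
Young diagram. The evaluation turns out to be a multiple of a positive semidefinite
operator whose range is stable under the Borel subgroup, and this excludes
cancellation. When the diagram is the full $n\times n$ square, this operator is the
one which appears in the work of Formanek \cite{F2} and of Huber and Procesi
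\cite{HP}. Columns of length $n^2-2$ need separate treatment. There we use the trace
absorption argument of Razmyslov and Zubrilin \cite{Rz, Z} and a theorem of Swanson
\cite{S}.

\section{Preliminaries}

The multiplicities do not depend on the field of characteristic 0, so we take
$K=\mathbb C$. Let $V=\mathbb C^n$ with its standard Hermitian form, and let $B$ be
the group of upper triangular matrices in $G=GL_n$. We write $V_\nu$ for the
irreducible $G$-module with highest weight $\nu$, $v_\nu$ for a highest weight vector
of norm 1, and $S^\nu$ for the irreducible module of the symmetric group. Thus
\[
V^{\otimes m}=\bigoplus_\nu V_\nu\otimes S^\nu,
\]
where $\nu\vdash m$ has at most $n$ rows. Every nonzero $B$-stable subspace of
$V_\nu$ contains $v_\nu$. The trace of a matrix is denoted by $\tr$, and the trace of
an operator on any other space by $\Tr$.

The symbol $[a_1,\ldots,a_p]$ stands for the diagram whose columns have lengths
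$a_1,\ldots,a_p$, in any order. The columns of $\lambda+\mu$ are those of $\lambda$
together with those of $\mu$. A column is \emph{long} if its length is at least $2n$,
and \emph{short} otherwise. For $1\leq a\leq n^2$ we put
\[
\kappa(a)=\min\{k\mid a\leq k(2n-k)\}=n-\lfloor\sqrt{n^2-a}\rfloor .
\]
Note that $k(2n-k)$ is the sum of the $k$ largest among the numbers
$1,3,\ldots,2n-1$.

We say that $\lambda$ \emph{occurs} if $m_\lambda\neq 0$. We call $\lambda\vdash m$
\emph{cyclic} if $S^\lambda$ is contained in the $S_m$-module $C_m$ spanned by the
functions $\tr(x_{\sigma(1)}\cdots x_{\sigma(m)})$ on $M_n$, $\sigma\in S_m$.

\begin{lemma}\label{elementary}
{\rm (i)} If $\lambda$ and $\mu$ occur, then $\lambda+\mu$ occurs. Every diagram
without long columns occurs.

{\rm (ii)} If $\lambda$ is cyclic, then $\lambda$ occurs, and so does every diagram
obtained from $\lambda$ by removing one box.

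{\rm (iii)} If $[a,c]$ is cyclic and $a,c\geq 1$, then $[a-1,c-1]$ occurs.
\end{lemma}

\begin{proof}
(i) By a theorem of Amitsur \cite{A}, the algebra $R_{nd}$ has no zero divisors. Hence
the product of highest weight vectors of weights $\lambda$ and $\mu$ is a nonzero
highest weight vector of weight $\lambda+\mu$. A short column occurs because $M_n$ has
no identities of degree less than $2n$.

(ii) The module $C_m$ is a homomorphic image of $P_m$. The map $f\mapsto\tr(fx_m)$ is
an isomorphism of $S_{m-1}$-modules between $P_{m-1}$ and $C_m$, and we apply the
branching rule.

(iii) Let $m=a+c$ and let $\varphi:C_m\to S^{[a,c]}$ be a nonzero homomorphism. The
vector $t=\varphi(\tr(x_1\cdots x_m))$ is nonzero and is fixed by the cycle
$(1\,2\ldots m)$. Put $s_i=(i,i+1)$. If $s_{m-1}t=-t$, then $s_it=-t$ for all $i$,
which is impossible because $S^{[a,c]}$ is not the sign module. Therefore
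\[
f\mapsto\varphi\big(\tr(f\cdot(x_{m-1}x_m+x_mx_{m-1}))\big)
\]
is a nonzero homomorphism of $S_{m-2}$-modules from $P_{m-2}$ to the space of fixed
points of $s_{m-1}$ in $S^{[a,c]}$. By the Pieri rule, this space is $S^{[a-1,c-1]}$.
\end{proof}

We shall write highest weight vectors in tensor form. Let $x_0,x_1,x_2,\ldots$ be
generic matrices. For $\sigma\in S_m$ the function
$\Tr(\sigma\cdot x_1\otimes\cdots\otimes x_m)$ is a product of traces of words, one
for each cycle of $\sigma$. Put
\[
X_a=\sum_{\tau\in S_a}\sign(\tau)\,x_{\tau(1)}\otimes\cdots\otimes x_{\tau(a)},
\qquad X_{[a_1,\ldots,a_p]}=X_{a_1}\otimes\cdots\otimes X_{a_p}.
\]
Clearly,
\begin{equation}\label{anticommute}
\tau X_a\tau^{-1}=\sign(\tau)X_a,\quad\tau\in S_a.
\end{equation}
The highest weight vectors of weight $\lambda\vdash m$ in the free algebra are the
linear combinations of the polynomials obtained by multiplying the $m$ tensor factors
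of $X_\lambda$ in all possible orders. This gives two criteria:
\begin{itemize}
\item $\lambda$ is cyclic if and only if $\Tr(AX_\lambda)\neq 0$ for some linear
combination $A$ of cycles of length $m$;
\item $\lambda$ occurs if and only if $\Tr(A(x_0\otimes X_\lambda))\neq 0$ for some
linear combination $A$ of cycles of length $m+1$.
\end{itemize}

For a single set of alternating variables it is convenient to use the exterior algebra
$\Lambda$ of the dual space of $M_n$. Let $\eta\in\Lambda^1\otimes M_n$ be the matrix
whose entries are the coordinate functions. Then $\eta^j$ is the standard polynomial of
degree $j$. Put $T_j=\tr(\eta^j)$. It is classical, see e.g. \cite{HP}, that $T_j=0$
if $j>0$ is even or $j\geq 2n$, that the $T_j$ with odd $j$ anticommute, and that
$T_1T_3\cdots T_{2n-1}$ is a nonzero element of $\Lambda^{n^2}$. The next lemma is a
consequence of the main theorem of Huber and Procesi \cite{HP}. We recall their
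argument.

\begin{lemma}\label{capacity}
If $k\leq n$ and $j_1+\cdots+j_k>k(2n-k)$, then
$\eta^{j_1}\otimes\cdots\otimes\eta^{j_k}=0$ in $\Lambda\otimes\End(V^{\otimes k})$.
\end{lemma}

\begin{proof}
We may assume that all $j_i$ are positive. Suppose that the tensor is nonzero, and let
$a=j_1+\cdots+j_k\leq n^2$. The pairing of $\Lambda^a$ with $\Lambda^{n^2-a}$ is
nondegenerate, so the tensor remains nonzero after we append $n^2-a$ factors $\eta$.
The result is a form of top degree times a nonzero operator commuting with $G$. This
operator is a linear combination of permutations, and hence has nonzero trace against
some permutation. Up to sign, the corresponding trace of the tensor is a product of
elements $T_j$ whose indices are obtained by grouping the numbers
$j_1,\ldots,j_k,1,\ldots,1$. These indices must be $1,3,\ldots,2n-1$. The numbers
$j_1,\ldots,j_k$ lie in at most $k$ groups, and so $a\leq k(2n-k)$.
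\end{proof}

We need the theorem of Frobenius on the characters of the alternating groups
\cite[Section 5.1]{FH} in the following form. Let $\alpha\vdash a$ be self-conjugate,
and let $h_1>\cdots>h_k$ be the lengths of its diagonal hooks. They are odd, and every
set of distinct odd positive integers arises from a unique $\alpha$. Up to a scalar,
there is a unique nonzero operator $J$ on $S^\alpha$ with
$\tau J\tau^{-1}=\sign(\tau)J$ for all $\tau\in S_a$. It is invertible, and
\begin{equation}\label{Frobenius}
\Tr(\sigma J)\neq 0\quad\text{if and only if $\sigma$ has cycle type }
(h_1,\ldots,h_k).
\end{equation}
If $\alpha$ is not self-conjugate, there is no such operator.

Finally, let $L$ be a subspace of $V^{\otimes m}$ and let $Q$ be a set of tensor
positions. The partial trace of the orthogonal projector onto $L$ over the positions
outside $Q$ is a positive semidefinite operator on $V^{\otimes Q}$. Its range $L|_Q$ is
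spanned by the contractions of the vectors of $L$ with linear forms in the positions
outside $Q$. In particular, $L|_Q$ is $B$-stable if $L$ is.

Partial traces appear through the following formula. Let $Y$ and $Y'$ be operators on
two tensor powers of $V$. Let $\sigma$ be a product of disjoint transpositions which
match some positions of $Y$ with some positions of $Y'$. Then
\begin{equation}\label{swap}
\Tr(\sigma(Y\otimes Y'))=\Tr(\overline Y\,\overline{Y'}),
\end{equation}
where the bars denote the partial traces over the unmatched positions. It is enough to
check this on decomposable operators, where it reduces to
$\Tr((1\,2)(y\otimes y'))=\tr(yy')$.

\section{Highest weight vectors from self-conjugate diagrams}

Let $\alpha\vdash a$ be a self-conjugate diagram with at most $n$ rows and with
diagonal hooks of lengths $h_1>\cdots>h_k$. Denote by $H_i$ the self-conjugate hook
with $h_i$ boxes. We split $\{1,\ldots,a\}$ into blocks $I_1,\ldots,I_k$ of sizes
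$h_1,\ldots,h_k$. In each block we choose a position $p_i\in I_i$ and a cycle $w_i$ of
length $h_i$, and we define
\[
u=u_1\cdots u_k,\qquad u_i=\sum_{\tau\in S(I_i)}\sign(\tau)\,\tau w_i\tau^{-1},
\]
where $S(I_i)$ is the symmetric group of $I_i$. The element $u_i$ acts on an
irreducible $S(I_i)$-module either as zero or as a multiple of $J$, and
$\Tr(u_iJ)=h_i!\Tr(w_iJ)$. By (\ref{Frobenius}), $u_i$ is invertible on $S^{H_i}$ and
annihilates the other irreducible modules.

For a set $U$ of $a$ cells of the $n\times n$ square, let $E_U$ be the value of $X_a$
on the matrix units $e_{ij}$, $(i,j)\in U$, taken in some order. We regard $\alpha$ as
such a set of cells.

\begin{lemma}\label{projector}
The operator $uE_\alpha$ is a nonzero scalar multiple of the orthogonal projector
$\Pi$ onto a subspace $L$ of $v_\alpha\otimes S^\alpha\subset V^{\otimes a}$. This
subspace is $B$-stable and is an $S(I_1)\times\cdots\times S(I_k)$-module isomorphic to
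$S^{H_1}\otimes\cdots\otimes S^{H_k}$. Moreover, $\Tr(\pi\Pi)=0$ for every permutation
$\pi\neq 1$ of the positions $p_1,\ldots,p_k$.
\end{lemma}

\begin{proof}
The span of the matrix units of $\alpha$ is stable under left multiplication by upper
triangular matrices and under right multiplication by lower triangular matrices. Since
$X_a$ is alternating and $\alpha$ is self-conjugate, for $g\in B$ we obtain
\[
g^{\otimes a}E_\alpha=\Big(\prod_ig_{ii}^{\alpha_i}\Big)E_\alpha,\qquad
g^{\otimes a}E_\alpha^*=\Big(\prod_ig_{ii}^{\alpha_i}\Big)E_\alpha^*.
\]
Thus the ranges of $E_\alpha$ and of its adjoint lie in $v_\alpha\otimes S^\alpha$, on
which $B$ acts by scalars. The operator $E_\alpha$ is nonzero, vanishes on the
orthogonal complement of this space, and by (\ref{anticommute}) acts on it as an
operator $J$.

The skew diagram $\alpha/H_1$ is a translate of the self-conjugate diagram with
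diagonal hooks $h_2,\ldots,h_k$. By induction, the module
$S^{H_1}\otimes\cdots\otimes S^{H_k}$ has multiplicity one in the restriction of
$S^\alpha$ to $S(I_1)\times\cdots\times S(I_k)$. Let $L$ be the corresponding subspace
of $v_\alpha\otimes S^\alpha$. Since the $H_i$ are self-conjugate, $J$ preserves $L$ and
the sum of the other isotypic components. The element $u$ is invertible on $L$ and
annihilates that sum. Finally, $uJ$ commutes with
$S(I_1)\times\cdots\times S(I_k)$, and the first two assertions follow from the Schur
lemma.

The trace $\Tr(\pi uE_\alpha)$ is a linear combination of the numbers $\Tr(\pi wJ)$,
where the cycles of $w$ are supported on the blocks $I_1,\ldots,I_k$, one on each
block. If $\pi\neq 1$, then $\pi w$ has fewer than $k$ cycles, and these numbers vanish
by (\ref{Frobenius}).
\end{proof}

Let $\rho$ be the operator on $V^{\otimes k}$ obtained from $\Pi$ by taking the partial
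trace over all positions except $p_1,\ldots,p_k$. Fix $N\geq k$. For an injective map
$\iota:\{1,\ldots,k\}\to\{1,\ldots,N\}$, let $\rho_\iota$ be the operator on
$V^{\otimes N}$ which acts as $\rho$ in the positions $\iota(1),\ldots,\iota(k)$. The sum
\[
\Omega=\sum_\iota\rho_\iota
\]
commutes with $S_N$. Hence it acts on $V_\nu\otimes S^\nu$ as $\Omega_\nu\otimes 1$.

\begin{lemma}\label{positive}
For every $\nu\vdash N$ with at most $n$ rows, $\langle\Omega_\nu v_\nu,v_\nu\rangle>0$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be the average of the conjugates of $\rho$ under the unitary group of $V$.
It is positive semidefinite and commutes with $G$. Since $k\leq n$, the algebra of
operators on $V^{\otimes k}$ commuting with $G$ is $\mathbb CS_k$. By Lemma
\ref{projector}, $\Tr(\rho_0)>0$ and $\Tr(\pi\rho_0)=0$ for $1\neq\pi\in S_k$. Let
$q=\sum c_\pi\pi$ be the orthogonal projector onto the kernel of $\rho_0$. Then
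$0=\Tr(q\rho_0)=c_1\Tr(\rho_0)$, and $q=q^*q$ gives $c_1=\sum|c_\pi|^2$. Hence $q=0$ and
$\rho_0$ is positive definite. Therefore the average of $\Omega$ is positive definite,
and every $\Omega_\nu$ is nonzero.

The operators $\rho_\iota$ are positive semidefinite and have $B$-stable ranges. The
range of $\Omega$ is the sum of these ranges, so it is $B$-stable. Thus the range of
$\Omega_\nu$ is a nonzero $B$-stable subspace of $V_\nu$ and contains $v_\nu$. A positive
semidefinite operator is positive definite on its range.
\end{proof}

Now we can add a column to a given highest weight vector. For $\iota$ as above, let
$\sigma_\iota$ be the permutation of the positions of
$V^{\otimes a}\otimes V^{\otimes N}$ which exchanges the position $p_i$ of the first
factor with the position $\iota(i)$ of the second, for $i=1,\ldots,k$.

\begin{proposition}\label{insertion}
Let $X$ be either $X_\mu$ or $x_0\otimes X_\mu$, and suppose that $X$ has $N\geq k$
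tensor factors. Let $A\in\mathbb CS_N$ and $\Tr(AX)\neq 0$. Then
\begin{equation}\label{F}
F=\sum_\iota\Tr\big(\sigma_\iota(uX_a\otimes AX)\big)\neq 0.
\end{equation}
\end{proposition}

\begin{proof}
We have $X_a=\sum_U\Delta_UE_U$, where $U$ runs over the sets of $a$ cells and
$\Delta_U$ is the determinant formed by the entries of $x_1,\ldots,x_a$ in the cells of
$U$. Define $\Omega^U$ from $uE_U$ in the same way as $\Omega$ was defined from $\Pi$.
It commutes with $S_N$, and $\Omega^\alpha=c\,\Omega$ with $c\neq 0$ by Lemma
\ref{projector}. Let $Y_\nu$ be the partial trace over $S^\nu$ of the diagonal block of
$AX$ on $V_\nu\otimes S^\nu$. It is an operator on $V_\nu$ which depends polynomially on
the matrices $x_l$. By (\ref{swap}),
\begin{equation}\label{expansion}
F=\sum_U\Delta_U\Tr(\Omega^UAX)=\sum_U\sum_\nu\Delta_U\Tr(\Omega^U_\nu Y_\nu).
\end{equation}
Since $\Tr(AX)=\sum_\nu\Tr(Y_\nu)$, not all $Y_\nu$ are zero. If every $x_l$ is replaced
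by $gx_lg'$, where $g,g'\in G$, then $Y_\nu$ is replaced by $gY_\nu g'$. The module
$V_\nu$ is irreducible, so $Y_\nu\neq 0$ implies that the polynomial
$f_\nu=\langle Y_\nu v_\nu,v_\nu\rangle$ is nonzero.

Put $\xi_i=\alpha_i-i+\frac12$, $i=1,\ldots,n$. Then $\xi_1>\cdots>\xi_n$, and
$\xi_i+\xi_j$ is positive for $(i,j)\in\alpha$ and negative for $(i,j)\notin\alpha$. We
perturb the $\xi_i$ so that these inequalities still hold and the $\xi_i$ are linearly
independent over $\mathbb Q$. Now grade the polynomial functions by assigning the
degree $\xi_i+\xi_j$ to the $(i,j)$-entry of every $x_l$.

Each $\Delta_U$ is homogeneous, and $\Delta_\alpha$ has strictly larger degree than the
others. In a basis of weight vectors of $V_\nu$, the entry of $Y_\nu$ corresponding to
the weights $\beta$ and $\gamma$ is homogeneous of degree
$\sum_i\xi_i(\beta_i+\gamma_i)$. This degree is strictly largest for the entry $f_\nu$.
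Among the $\nu$ with $Y_\nu\neq 0$ take the unique one for which $\sum_i\xi_i\nu_i$ is
maximal. Then (\ref{expansion}) gives
\[
F=c\,\langle\Omega_\nu v_\nu,v_\nu\rangle\,\Delta_\alpha f_\nu+\text{terms of smaller
degree}.
\]
The first term is nonzero by Lemma \ref{positive}.
\end{proof}

Suppose that $A$ is a linear combination of cycles of length $N$. Multiplication by
$\sigma_\iota$ joins the $k$ cycles in a summand of $u$ to such a cycle. Hence $F$ is a
linear combination of traces of single words. Each of these words is obtained from a
cyclic word in the letters of $X$ by inserting $k$ blocks of $h_1,\ldots,h_k$ letters of
$X_a$ into $k$ different gaps.

\begin{corollary}\label{add column}
Let $a$ be a sum of $k$ distinct odd positive integers less than $2n$.

{\rm (i)} If $|\mu|\geq k-1$, then $m_{\mu+[a]}\geq m_\mu$.

{\rm (ii)} If $|\mu|\geq k$ and $\mu$ is cyclic, then $\mu+[a]$ is cyclic.
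\end{corollary}

\begin{proof}
Take the diagram $\alpha$ whose diagonal hooks are the given odd integers, and apply
Proposition \ref{insertion} to $X=x_0\otimes X_\mu$ and to $X=X_\mu$, respectively. The
function $F$ depends linearly on $A$. Therefore linearly independent highest weight
vectors of weight $\mu$ give linearly independent ones of weight $\mu+[a]$.
\end{proof}

\begin{corollary}\label{add long column}
Let $2n\leq a\leq n^2$ and $a\neq n^2-2$. If $\mu$ occurs and $|\mu|\geq\kappa(a)$, then
$\mu+[a]$ occurs.
\end{corollary}

\begin{proof}
The sums of $j$ distinct odd positive integers less than $2n$ are the integers between
$j^2$ and $j(2n-j)$ which have the parity of $j$. We show that $a$ is such a sum for
$j=k$ or for $j=k+1$, where $k=\kappa(a)\geq 2$. Then Corollary \ref{add column} (i)
applies.

We have $a>(k-1)(2n-k+1)\geq k^2-1$. Thus we may take $j=k$ if $a\equiv k\pmod 2$.
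Otherwise $a$ has the parity of $(k-1)(2n-k+1)$, and so
\[
a\geq(k-1)(2n-k+1)+2.
\]
This excludes $k=n$, and for $k=n-1$ it leaves only $a=n^2-2$. For $k\leq n-2$ it gives
$a\geq k^2+4k-3\geq(k+1)^2$, and we take $j=k+1$.
\end{proof}

A long column does not occur by itself, so Corollary \ref{add long column} cannot be
used to construct a diagram with exactly two columns which are both long. In this case
we insert each of the columns into the other.

\begin{proposition}\label{two columns}
Let $\beta\subseteq\alpha$ be self-conjugate diagrams, both with exactly $n$ rows, and
let $a=|\alpha|$, $c=|\beta|$. Then $[a,c]$ is cyclic.
\end{proposition}

\begin{proof}
We keep the notation $I_1,\ldots,I_k$, $u$, $L$, $\Pi$ for $\alpha$ and use
$I'_1,\ldots,I'_l$, $u'$, $L'$, $\Pi'$ for $\beta$. Both $I_1$ and $I'_1$ have $2n-1$
elements. Let $Q$ be the disjoint union of $\{0\}$ and two sets $Q_1,Q_2$ with
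$|Q_1|=k-1$, $|Q_2|=l-1$. We identify $Q$ with a set of positions for each of the two
diagrams:
\begin{itemize}
\item for $\alpha$, the set $Q_1$ has one position in each of $I_2,\ldots,I_k$, and
$Q_2\cup\{0\}\subset I_1$;
\item for $\beta$, the set $Q_2$ has one position in each of $I'_2,\ldots,I'_l$, and
$Q_1\cup\{0\}\subset I'_1$.
\end{itemize}
Let $\sigma$ be the product of the $k+l-1$ transpositions which exchange the two copies
of each element of $Q$. These transpositions are the edges of a tree whose vertices
are the $k+l$ blocks. Hence $\sigma(u\otimes u')$ is a linear combination of cycles of
length $a+c$, and it is enough to prove that
\[
\Tr\big(\sigma(uX_a\otimes u'X_c)\big)\neq 0.
\]
Substitute the matrix units of $\beta$ for $x_1,\ldots,x_c$ and the remaining matrix
units of $\alpha$ for $x_{c+1},\ldots,x_a$. By Lemma \ref{projector} and (\ref{swap}),
the value is a nonzero multiple of the trace of the product of two positive
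semidefinite operators with ranges $W=L|_Q$ and $W'=L'|_Q$. This trace vanishes only if
$W\perp W'$.

Assume that $W\perp W'$. The space $W'$ is stable under $B$, and $W^\perp$ is stable
under the group $B^*$ of lower triangular matrices. Since $B^*B$ is dense in $G$, we
obtain
\begin{equation}\label{orthogonal}
W\perp gW'\quad\text{for all }g\in G.
\end{equation}

For a set $D$ of positions, let $\varepsilon_D=\sum_{\pi\in S(D)}\sign(\pi)\pi$. Lemma
\ref{projector} gives $\Tr(\varepsilon_{Q_1}\Pi)=\Tr(\Pi)>0$, so
$\varepsilon_{Q_1}L\neq 0$. As an $S(I_1)$-module, $\varepsilon_{Q_1}L$ is a sum of copies
of $S^{H_1}$, where $H_1=(n,1^{n-1})$. Choose a set $D\subset I_1$ of $n$ positions
which contains $Q_2$ and does not contain $0$. Since $H_1$ has $n$ rows,
$\varepsilon_D\varepsilon_{Q_1}L\neq 0$. Hence there is a vector
$v\in\varepsilon_DL\subset L$ with $\varepsilon_{Q_1}v\neq 0$.

Since $\dim V=n$, the vector $v$ is the tensor product of $e_1\wedge\cdots\wedge e_n$ in
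the positions $D$ and of a tensor in the other positions. The contractions of
$e_1\wedge\cdots\wedge e_n$ span all skew-symmetric tensors in $V^{\otimes Q_2}$.
Consequently, there is a tensor $z\in V^{\otimes(Q_1\cup\{0\})}$ such that
$\varepsilon_{Q_1}z\neq 0$ and
\[
y\otimes z\in W\quad\text{for all skew-symmetric }y\in V^{\otimes Q_2}.
\]
In the same way, there is $z'\in V^{\otimes(Q_2\cup\{0\})}$ such that
$\varepsilon_{Q_2}z'\neq 0$ and $y'\otimes z'\in W'$ for all skew-symmetric
$y'\in V^{\otimes Q_1}$.

Choose $y'$ so that the Hermitian pairing of $z$ with $y'$ in the positions $Q_1$ is a
nonzero vector $\zeta\in V$. Choose $y$ so that the pairing of $z'$ with $y$ in the
positions $Q_2$ is a nonzero vector $\zeta'\in V$. For $g\in G$ we have
$(g^*)^{-1}y\otimes z\in W$ and $y'\otimes gz'\in gW'$. The inner product of these two
tensors is $\langle\zeta,g\zeta'\rangle$. It is nonzero for a suitable $g$, which
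contradicts (\ref{orthogonal}).
\end{proof}

\begin{corollary}\label{pairs}
If $2n\leq c\leq a\leq n^2$, then $[a,c]$ occurs.
\end{corollary}

\begin{proof}
Consider the self-conjugate diagrams with diagonal hooks
\[
2n-1,\ 2n-3,\ \ldots,\ 2n-2j+1,\ h,
\]
where $1\leq j\leq n-1$ and $h\leq 2n-2j-1$ is odd. They have $n$ rows and form a chain
under inclusion. For each $r$ with $2n\leq r\leq n^2$, the chain contains a diagram
with $r$ or $r+1$ boxes. Let $r^+$ be the smallest size of a diagram in the chain with
$r^+\geq r$. By Proposition \ref{two columns}, $[a^+,c^+]$ is cyclic. If $a^+=a+1$ and
$c^+=c+1$, we apply Lemma \ref{elementary} (iii). Otherwise we apply Lemma
\ref{elementary} (ii).
\end{proof}

The last lemma of this section is needed because no self-conjugate diagram in the
$n\times n$ square has $n^2-2$ boxes.

\begin{lemma}\label{exceptional pair}
For $n\geq 3$ the diagram $[n^2-2,n^2-2]$ is cyclic.
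\end{lemma}

\begin{proof}
Let $\det(z_1,\ldots,z_{n^2})$ be the determinant of $n^2$ elements of the vector space
$M_n$. Define the matrix $Z=Z(z_1,\ldots,z_{n^2-1})$ by
\[
\tr(Zx)=\det(z_1,\ldots,z_{n^2-1},x),\quad x\in M_n.
\]
Consider the multilinear linear combinations of traces of single words which are
alternating in $z_1,\ldots,z_{n^2-1}$ and in a second set of variables
$y_1,y_2,\ldots$ Each of them has the form $\tr(Z\varphi(y_1,y_2,\ldots))$ for a unique
homogeneous $\varphi\in\Lambda\otimes M_n$. Let $\mathcal M$ be the set of all $\varphi$
obtained in this way.

First we show that the scalar matrix $T_{2n-1}$ belongs to $\mathcal M$. Form the sum
(\ref{F}) for the $n\times n$ square $\alpha$, with the variables $z_i$ in $X_{n^2}$,
with the variables $y_i$ in $X=X_{2n-1}$, and with a cycle $A$ of length $2n-1$. As in
(\ref{expansion}), the result is a nonzero multiple of
$\det(z_1,\ldots,z_{n^2})\Tr(\Omega AX)$. Here $V_\alpha$ is one-dimensional, so $\Omega$
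commutes with $G$. By Lemma \ref{positive}, all $\Omega_\nu$ are positive scalars. By
(\ref{anticommute}) we may replace $A$ by the average of the elements
$\sign(\tau)\tau A\tau^{-1}$, $\tau\in S_{2n-1}$, which acts nontrivially only for
$\nu=(n,1^{n-1})$. Hence $\Tr(\Omega AX)$ is a nonzero multiple of
$\Tr(AX)=\pm T_{2n-1}$. Substituting $z_{n^2}=1$, we obtain $T_{2n-1}\in\mathcal M$.

Next we use the argument of Razmyslov and Zubrilin. For $v,w\in M_n$, the operator
$x\mapsto vxw$ has trace $\tr(v)\tr(w)$. Applying it to the arguments of the
determinant one at a time, we get
\[
\sum_{i=1}^{n^2-1}Z(z_1,\ldots,vz_iw,\ldots,z_{n^2-1})=\tr(v)\tr(w)Z-wZv.
\]
Take for $v$ and $w$ products of $r$ and $s$ new variables $y_i$, and alternate in all
the $y_i$. We see that $\varphi\in\mathcal M$ implies
\begin{equation}\label{absorption}
T_rT_s\varphi\pm\eta^r\varphi\eta^s\in\mathcal M
\end{equation}
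for a suitable sign, where $T_0=n$. The choice $(r,s)=(2,1)$ gives
$\eta^3T_{2n-1}\in\mathcal M$. Now apply (\ref{absorption}) successively with $s=0$ and
$r=5,7,\ldots,2n-3$. The result has degree $n^2-1$. It is a nonzero multiple of
\[
\varphi=\eta^3T_5T_7\cdots T_{2n-1}
\]
plus products of a power of $\eta$ with at most $n-3$ traces. These products vanish by
Lemma \ref{capacity} with $k=n-2$. Thus $\varphi\in\mathcal M$.

The matrix $\varphi$ is not scalar. Indeed, $\tr(\varphi)=T_3T_5\cdots T_{2n-1}$. If
$\varphi$ were scalar, then $\tr(\eta\varphi)$ would be
$\frac1nT_1T_3\cdots T_{2n-1}\neq 0$, whereas it is divisible by $T_4=0$. On the other
hand, $\varphi$ is a $G$-equivariant linear function of $Z'=Z(y_1,\ldots,y_{n^2-1})$.
Hence
\[
\tr(Z\varphi)=p\tr(ZZ')+q\tr(Z)\tr(Z'),\quad p\neq 0,
\]
is a linear combination of traces of single words.

Put $z_i=y_i=x_i$ for $i\leq n^2-2$ and $z_{n^2-1}=y_{n^2-1}=1$. Then $Z=Z'$ and
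$\tr(Z)=0$. We obtain that $p\tr(Z^2)$ has the form $\Tr(AX_{[n^2-2,n^2-2]})$, where $A$
is a linear combination of cycles of length $2n^2-4$. To see that it is nonzero, choose
$Z_0$ with $\tr(Z_0)=0$ and $\tr(Z_0^2)\neq 0$. If $x_1,\ldots,x_{n^2-2},1$ is a basis of
the hyperplane $\tr(Z_0x)=0$, then $Z$ is a nonzero multiple of $Z_0$.
\end{proof}

\section{Main results}

We begin with the necessary condition. Then we consider the two situations with one
long column which are not covered by Corollary \ref{add long column}.

\begin{lemma}\label{necessity}
Let $\lambda$ have $a\geq 1$ rows and $b$ boxes outside the first column. If $\lambda$
occurs, then $a\leq n^2$ and $b\geq\kappa(a)-1$.
\end{lemma}

\begin{proof}
A highest weight vector of weight $\lambda$ is a specialization of a multilinear
polynomial which is alternating in $a$ variables and has $b$ further variables $y_i$.
If this polynomial is not an identity, then $a\leq n^2$. It is a linear combination of
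expressions
\[
\eta^{j_0}y_{i_1}\eta^{j_1}\cdots y_{i_b}\eta^{j_b},\quad j_0+\cdots+j_b=a.
\]
If $b+1<\kappa(a)$, all of them vanish by Lemma \ref{capacity}.
\end{proof}

\begin{lemma}\label{boundary}
If $2n\leq a\leq n^2$ and $|\mu|=\kappa(a)-1$, then $\mu+[a]$ occurs.
\end{lemma}

\begin{proof}
Let $k=\kappa(a)$ and $a_0=k(2n-k)$. Then $s=a_0-a$ satisfies $0\leq s\leq 2n-2k$. The
diagram $\mu$ has no long columns, and hence occurs. Apply Proposition \ref{insertion}
to $X=x_0\otimes X_\mu$ and to the diagram $\alpha$ with diagonal hooks
$2n-1,\ldots,2n-2k+1$. The function $F$ remains nonzero if we write new variables
$z_1,\ldots,z_{a_0}$ in the factor $X_{a_0}$.

Here $N=k$, so every gap between the letters of $X$ contains a block of letters $z_i$.
Thus $F=\tr(x_0f)$, where every monomial of $f$ begins with at least $2n-2k+1$ letters
$z_i$. Therefore
\[
f=\sum_{\tau\in S_{a_0}}\sign(\tau)\,z_{\tau(1)}\cdots z_{\tau(s)}\,
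g(z_{\tau(s+1)},\ldots,z_{\tau(a_0)};x_1,x_2,\ldots),
\]
where $g$ is multilinear and alternating in its first $a$ arguments and is a highest
weight vector of weight $\mu$ in the $x_i$. Since $f$ is not an identity, neither is
$g$. Hence, for large $d$, the polynomial $g$ defines a nonzero homomorphism of
$GL_d$-modules
\[
W_d(1^a)\otimes W_d(\mu)\to R_{nd}.
\]
By the Pieri rule, every irreducible component of the tensor product other than
$W_d(\mu+[a])$ has more than $a$ rows. Such a component has at most $k-2$ boxes outside
the first column, and is mapped to zero by Lemma \ref{necessity}. So $\mu+[a]$ occurs.
\end{proof}

In the next proof we use the following result of Swanson \cite{S}, which had been
conjectured by Sundaram. The $S_m$-module induced from the trivial module of the cyclic
group generated by $(1\,2\ldots m)$ contains $S^\nu$ for every $\nu\vdash m$ different
from $(m-1,1)$, $(2,1^{m-2})$ and $(1^m)$.

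\begin{lemma}\label{exceptional column}
Let $n\geq 3$. If $\mu$ has no long columns and $|\mu|\geq n-2$, then $\mu+[n^2-2]$
occurs.
\end{lemma}

\begin{proof}
By Lemma \ref{elementary} (i), we may assume that the removal of any column of $\mu$
leaves fewer than $n-2$ boxes. Since $\kappa(n^2-2)=n-1$, Lemma \ref{boundary} covers the
case $|\mu|=n-2$. Let $m=|\mu|\geq n-1$. The number $n^2-1=3+5+\cdots+(2n-1)$ is a sum of
$n-1$ distinct odd integers. If $\mu$ is cyclic, then $\mu+[n^2-1]$ is cyclic by
Corollary \ref{add column} (ii), and Lemma \ref{elementary} (ii) completes the proof.

Suppose that $\mu=[m]$. If $m$ is odd, then $\mu$ is cyclic because $T_m\neq 0$. If $m$
is even, then $m+1\leq 2n-1$ and $[m+1]$ is cyclic. Hence $[n^2-1,m+1]$ is cyclic, and we
apply Lemma \ref{elementary} (iii).

Suppose that $\mu$ has at least two columns. By our assumption, their lengths are
between $2$ and $n-3$, and $m\leq 2n-6$. Since $M_n$ has no identities of degree $m-1$,
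the traces of the $(m-1)!$ multilinear cyclic words are linearly independent. Thus
$C_m$ is the induced module in the theorem of Swanson. The diagram $\mu$ is not one of
the three exceptions, so it is cyclic.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a field of characteristic $0$ and let $n\geq 2$. Let $\lambda$ be a diagram
with $a\geq 1$ rows and $b$ boxes outside the first column, and put $k=\min\{n,b+1\}$.
The multiplicity of $\chi_\lambda$ in the cocharacter sequence of $M_n(K)$ is nonzero if
and only if
\[
a\leq k(2n-k).
\]
\end{theorem}

\begin{proof}
The inequality is equivalent to the two conditions $a\leq n^2$ and $b\geq\kappa(a)-1$.
They are necessary by Lemma \ref{necessity}. Assume that they hold. If $\lambda$ has no
long columns, it occurs by Lemma \ref{elementary} (i).

Let $\lambda$ have exactly one long column. Then $\lambda=\mu+[a]$, where $\mu$ occurs
and $|\mu|=b$. If $b=\kappa(a)-1$, we apply Lemma \ref{boundary}. If $b\geq\kappa(a)$, we
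apply Corollary \ref{add long column} for $a\neq n^2-2$ and Lemma
\ref{exceptional column} for $a=n^2-2$. In the latter case $n\geq 3$, because the column
is long.

Let $\lambda$ have at least two long columns. We divide them into pairs and at most one
triple. By Lemma \ref{elementary} (i), it is enough to show that each pair and the
triple occur. For the pairs this is Corollary \ref{pairs}. Suppose that the triple
contains a column whose length is not $n^2-2$. The other two columns form a diagram
which occurs and has more than $n$ boxes, and we add the third column by Corollary
\ref{add long column}. Finally, suppose that all three columns have length $n^2-2$.
Then $n\geq 3$, and $[n^2-1,n^2-2,n^2-2]$ is cyclic by Lemma \ref{exceptional pair} and
Corollary \ref{add column} (ii). We remove one box by Lemma \ref{elementary} (ii).
\end{proof}

\begin{corollary}\label{missing}
The diagrams with at most $n^2$ rows which do not occur in the cocharacter sequence of
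$M_n(K)$ are
\[
\mu+(1^a),\quad\text{where }|\mu|\leq n-2\ \text{ and }\ n^2-(n-1-|\mu|)^2<a\leq n^2.
\]
Their number is $\sum_{b=0}^{n-2}(n-1-b)^2p(b)$. If $m\geq n^2+n-1$, then $\chi_m(M_n)$
contains $\chi_\lambda$ for every $\lambda\vdash m$ with at most $n^2$ rows. This fails
for $m=n^2+n-2$.
\end{corollary}

\begin{proof}
The list follows from Theorem \ref{main} and the equality $k(2n-k)=n^2-(n-k)^2$. For
each $\mu\vdash b$ there are $(n-1-b)^2$ admissible values of $a$. The largest diagrams
in the list have $a=n^2$ and $b=n-2$.
\end{proof}

\begin{corollary}
Let $1\leq a\leq n^2$. The least $m$ for which $\chi_m(M_n)$ involves a diagram with
exactly $a$ rows is
\[
m=a+n-1-\lfloor\sqrt{n^2-a}\rfloor .
\]
For this and all larger $m$, every diagram with $m$ boxes and exactly $a$ rows occurs.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, a diagram with $m$ boxes and $a$ rows occurs if and only if
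$m-a\geq\kappa(a)-1$. Such diagrams exist for every $m\geq a$.
\end{proof}

\begin{remark}
For $n=2$ the only missing diagram is $(1^4)$, in agreement with \cite{F1, D2}. For
$n=3$ the missing diagrams are
\[
(1^6),\quad(1^7),\quad(1^8),\quad(1^9),\quad(2,1^8).
\]
For $n=4$ they are
\[
(1^a),\ 8\leq a\leq 16;\qquad(2,1^{a-1}),\ 13\leq a\leq 16;\qquad(3,1^{15}),\quad
(2^2,1^{14}).
\]
\end{remark}

\end{document}
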